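\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Watersheds are not Schramm-Loewner Evolution curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have identified the watershed of an uncorrelated random landscape with a Schramm-Loewner Evolution (SLE) of diffusivity $\kappa=1.734\pm0.005$. We prove that this identification is not exact. On the triangular lattice, the continuum limit of the watershed in a rectangle is neither chordal nor dipolar SLE$_\kappa$ for any $\kappa$. For every $\kappa>3/2$, even its arbitrarily short initial pieces are singular with respect to SLE$_\kappa$. On the square lattice we exclude all $\kappa<8/3$. On both lattices we prove that the limit is not conformally invariant.
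\end{abstract}

\maketitle

Conformal invariance and the domain Markov property together force a random curve to be a Schramm-Loewner Evolution (SLE) \cite{Schramm}. Its driving function is then $\xi(t)=\sqrt\kappa B(t)$, with $B$ a Brownian motion, and its fractal dimension is $d_f=\min\{1+\kappa/8,2\}$ \cite{Beffara}. Percolation interfaces \cite{Smirnov} and loop-erased walks \cite{LERW} are of this kind. Other fractal curves are not, as found numerically for minimally weighted paths \cite{Norrenbrock} and proved for near-critical interfaces \cite{NW} and for geodesics of Liouville quantum gravity \cite{MQ}.

The watershed of a random landscape is an optimal path in strong disorder, or equivalently a branch of a minimal spanning tree \cite{Cieplak,Schrenk}. Its measured dimension is $d_f=1.2168\pm0.0005$ \cite{Fehr}. From three numerical tests, Daryaei \emph{et al.} \cite{Daryaei} concluded that it is SLE$_\kappa$ with $\kappa=1.734\pm0.005$, and they took this as evidence of conformal invariance. Work on the spanning tree points the other way. Wilson observed a violation of conformal invariance in simulations \cite{Wilson}. Building on Ref.~\cite{ABNW}, Garban, Pete, and Schramm constructed the scaling limit of the tree on the triangular lattice and conjectured that it is not conformally invariant \cite{GPS}. To our knowledge, no proof has decided the question for the watershed. This Letter gives one.

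We use the flooding model of Refs.~\cite{Schrenk,Daryaei}. Cover the rectangle $R=[0,a]\times[0,1]$, for any $a>0$, by a square or triangular lattice of mesh $\delta$ with horizontal rows. The sites have independent heights, uniform in $[0,1]$. The left and right sides are the \emph{sinks}. Sites are occupied in order of increasing height, except that a site is refused if it would complete an occupied path between the sinks. The refused sites form the watershed $W$, a path from the bottom side to the top side. Let $\gamma$ be any subsequential limit in law of $W$ as $\delta\to0$, for the uniform distance between curves up to reparametrization.

\textbf{Theorem 1.} \emph{On the triangular lattice, let $\kappa>3/2$. There is a property of curves, determined by any initial piece however short, which SLE$_\kappa$ almost surely has and $\gamma$ almost surely lacks.}

Here SLE$_\kappa$ is the chordal process in the upper half-plane $\mathbb H$, from a fixed or random real point. The theorem extends to chordal, dipolar, and radial SLE$_\kappa$ in $R$ or in a strip, and to SLE$_\kappa(\rho)$ with force points away from the start. Indeed, their initial pieces are absolutely continuous with respect to those of the half-plane process \cite{LSW,SchrammWilson}.

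\textbf{Theorem 2.} \emph{On the square or triangular lattice, let $\kappa<8/3$. The law of $\gamma$ is not a mixture of chordal or dipolar SLE$_\kappa$ laws in $R$ running from the bottom side to the top side.}

On the triangular lattice the two theorems together leave no value of $\kappa$.

\textbf{Theorem 3.} \emph{On either lattice, replace $R$ by the half-annulus $\{z\in\mathbb H:r_0<|z|<1\}$, with its two semicircles as sinks. For small $r_0$, no limit law of the watershed is invariant under the conformal automorphism $z\mapsto-r_0/z$, which exchanges the sinks.}

Theorem 1 rests on showing that certain zigzags are much rarer for the watershed than for SLE. Repeated crossings of annuli were used to exclude SLE in Ref.~\cite{MQ}, and our count of percolation arms extends the exclusion of pinching points in Ref.~\cite{GPS}. We first collect the tools and then prove the theorems in order. Below, $B(z,r)$ is an open disk, and $c,C$ are positive constants that may change from line to line. Lattice estimates are meant for $\delta$ small enough, with all other lengths fixed.

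\emph{Drainage paths and percolation}.~The flooding rule gives two properties.

(W1) Every lattice path joining the sinks meets $W$.

(W2) Every $w\in W$ lies on a simple path $P_w$ joining the sinks, whose other sites are off $W$ and lower than $w$.

Thus $W$ is a minimal separating set. It is therefore a simple path from bottom to top, with diagonal steps allowed on the square lattice, and $P_w$ crosses it exactly once.

These properties determine $W$. If two different sets had both, let $w$ be the lowest site belonging to just one of them. The other set would meet $P_w$ at a lower such site, a contradiction. Call a site \emph{$p$-low} if its height is at most $p$, and \emph{$p$-high} otherwise. We obtain two consequences.

(W3) Lowering sites off $W$ does not change $W$. Hence, if $W$ meets a set $S$, it still does after heights in $S$ are raised.

(W4) If no $p$-low path joins the sinks, then $W$ is entirely $p$-high.

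We use the following published estimates.

(P1) On both lattices, for each $\ell\le1$ there are levels $p_-(\ell)<p_c<p_+(\ell)$ with correlation length of order $\ell$ \cite{Kesten,Nolin}. At any level in $[p_-,p_+]$, a rectangle of fixed shape and size $O(\ell)$ has a low crossing with probability at least $c$, and likewise a high one. These are the Russo-Seymour-Welsh (RSW) bounds. A $p_+$-high or $p_-$-low path runs from a given disk of radius $2\ell$ to distance $t$ with probability at most $Ce^{-ct/\ell}$. On the square lattice, high paths may use diagonal steps.

(P2) On the triangular lattice, consider $k$ disjoint paths, called arms, crossing an annulus of radii $s<\ell/2$. Each arm is required to be $p_+(\ell)$-low or $p_-(\ell)$-high, and both types occur. The probability that such arms exist is at most $C(s/\ell)^\beta$ for any fixed $\beta<x_k$, where
\begin{equation}\label{arms}
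x_k=(k^2-1)/12 .
\end{equation}
In a half-annulus the same holds for $\beta<k(k+1)/6$. This combines the critical exponents \cite{SW} with the stability of arm events under the use of two near-critical levels \cite{GPS,Kiss}.

\emph{Rare patterns of the watershed}.~A curve has a \emph{zigzag} $Z_j(z,r,\varepsilon)$ if some arc of it inside $B(z,5r)$ contains $j$ crossings of the strip $|\re(\cdot-z)|\le r$ such that each crossing meets $B(z,\varepsilon r)$ and consecutive crossings are separated by arcs of diameter greater than $r$. A crossing is an arc that joins the two sides of the strip and touches them only at its ends.

For $z$ on the bottom side, a curve has a \emph{near miss} $Y(z,r,\varepsilon)$ if it starts outside $B(z,3r)$ and enters $B(z,\varepsilon r)$.

A curve has a pattern \emph{robustly} if all curves uniformly close enough to it have that pattern too.

\textbf{Lemma 1.} \emph{Work on the triangular lattice. For zigzags, fix $j\ge2$ and $0<\beta<x_{4j-2}$, and let $B(z,6r)\subset R$. For near misses, fix $0<\beta<10/3$, and let $B(z,6r)$ meet no side of $R$ but the bottom. There are events $N(r,\varepsilon)$ and $L(z,r,\varepsilon)$, the latter depending only on heights in $B(z,6r)$, with}
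\begin{equation}\label{LN}
\Prob(L)\le C\varepsilon^\beta,\qquad \Prob(N)\le Cr\varepsilon^\beta ,
\end{equation}
\emph{such that $L$ or $N$ occurs whenever $W$ has the pattern with center within $\varepsilon r$ of $z$. The constant does not depend on $z,r,\varepsilon$.}

\emph{Proof.} We may assume $\varepsilon$ is small. Put $\ell=\varepsilon^\theta r$ and $p_\pm=p_\pm(\ell)$, with $\theta>0$ fixed below. Let $N$ be the event that a $p_-$-low path joins the sinks. By (P1), its probability decays faster than any power of $\ell$, which gives the second bound.

Let $L=L_1\cup L_2$. Here $L_1$ says that $B(z,6r)$ contains a $p_+$-high path of diameter at least $r/2$. The event $L_2$ is that of (P2) around $z$, between radii $3\varepsilon r$ and $\ell/2$, with $4j-2$ arms for zigzags and four half-plane arms for near misses. Taking $\beta'>\beta$ below the relevant arm exponent, we get
\[
\Prob(L)\le C\varepsilon^{-2\theta}e^{-c\varepsilon^{-\theta}}+C\varepsilon^{(1-\theta)\beta'} .
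\]
This is at most $C\varepsilon^\beta$ if $\theta$ is small enough.

Suppose the pattern occurs, but neither $N$ nor $L_1$ does. By (W4), all of $W$ is $p_-$-high. Moreover, every arc of $W$ in $B(z,6r)$ of diameter greater than $r$ has a $p_+$-low site in its interior. We show that $L_2$ occurs.

In a zigzag, the $j$ crossings are disjoint and supply $2j$ high arms. They are ordered vertically, with $j-1$ gaps of the strip between them. Fix a gap. Both crossings bordering it meet $B(z,2\varepsilon r)$, so they are joined by a straight segment $\sigma$ lying in the gap and in that disk. The arc of $W$ between the ends of $\sigma$ includes a separating arc, so it contains a $p_+$-low site $w$ that is on no crossing.

This arc and $\sigma$ form a closed curve in $B(z,6r)$. The path $P_w$ begins and ends outside that disk, and it crosses the arc exactly once. By parity it must meet $\sigma$. Now $P_w$ is $p_+$-low and meets none of the $j$ crossings. Followed from $\sigma$ in either direction, it therefore stays in the gap until it leaves the strip. Each gap thus holds two disjoint low arms, and the total number of arms is $2j+2(j-1)=4j-2$.

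In a near miss, take a point $u$ of $W$ in $B(z,2\varepsilon r)$, and let $\sigma$ be the vertical segment from $u$ to the bottom side. The arc of $W$ from its start to $u$ contains a $p_+$-low site $w$ with $|w-z|>r$. Close this arc using $\sigma$ and a path beneath $R$. By parity again, $P_w$ meets $\sigma$. Then $P_w$ supplies two low arms and $W$ supplies two high arms. They are disjoint, since $P_w\cap W=\{w\}$. \hfill$\square$

\emph{Zigzags of SLE}.~Put
\begin{equation}\label{Aj}
A_j=\frac{16j^2-(4-\kappa)^2}{8\kappa},\qquad
c_\kappa=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}.
\end{equation}
For $\kappa\le4$ we use three known results.

(S1) Chordal SLE$_\kappa$ is reversible \cite{Zhan}. Consequently, given an initial arc up to a stopping time and a disjoint final arc up to a stopping time of the reversed curve, the remainder is chordal SLE$_\kappa$ in the slit domain.

(S2) Let $D'\subset D$ be simply connected domains that agree near the endpoints of the curve. The density of SLE$_\kappa$ in $D'$ with respect to SLE$_\kappa$ in $D$ is proportional to $\mathbf 1\{\eta\subset D'\}e^{c_\kappa m}$. Here $m$ is the mass of Brownian loops in $D$ that meet both $\eta$ and $D\setminus D'$, with the loop measure suitably normalized \cite{LSW,BPW}.

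(S3) Fix $2j$ boundary points of a simply connected domain and a planar pairing of them. There is a unique law on $j$ disjoint curves with this pairing under which each curve, given the others, is chordal SLE$_\kappa$ in its component \cite{BPW}. Under this law, the probability that all $j$ curves come within $\varepsilon$ of a given interior point is of order $\varepsilon^{A_j}$, whatever the pairing \cite{FWY}.

\textbf{Lemma 2.} \emph{Let $\kappa\le8/3$, and let $\eta$ be chordal SLE$_\kappa$ in a Jordan domain or half-plane $D\supset B(z,6r)$. For small $\varepsilon$, the curve $\eta$ robustly has $Z_j(z,r,\varepsilon)$ with probability at least $c\varepsilon^{A_j}$.}

\emph{Proof.} Let $U,U',U''$ be the disks about $z$ of radii $r/4$, $r/2$, $3r/4$. A \emph{visit} starts when $\eta$ hits $\overline U$, and ends at the last time in $\overline U$ before $\eta$ next leaves $U''$. The next visit starts at the next hit of $\overline U$. The reversed curve has the same visits.

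Let $\mathcal G$ be the following event. There are exactly $j$ visits $\eta_1,\dots,\eta_j$, each with distinct ends and contained in $U'$. The rest of the curve, denoted $\Xi$, is shaped like a zigzag. That is, from the two ends of each visit, $\Xi$ passes through opposite sides of the strip, in each case before touching the other side. Between these crossings it makes turns of diameter greater than $r$, and from the first crossing to the last it stays in $B(z,5r)$. We have $\Prob(\mathcal G)>0$, because SLE stays uniformly close to any given simple curve with positive probability \cite{Support}.

Condition on $\mathcal G$ and $\Xi$, and let $\nu$ be the law of the visits. Let $\Omega$ be the component of $U'\setminus\Xi$ containing $U$. It is simply connected, since every arc of $\Xi$ reaches $\partial U'$. It agrees with $D\setminus\Xi$ near the $2j$ tips of $\Xi$.

The start of $\eta_i$ is a stopping time. On $\mathcal G$, its end is the start of visit $j-i+1$ of the reversed curve. Replacing $\eta_i$ by another curve in $U'$ that avoids the rest of $\eta$ changes neither $\mathcal G$ nor the decomposition into visits. By (S1), given the other visits, $\eta_i$ is therefore SLE$_\kappa$ in
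\[
D_i=D\setminus\Big(\Xi\cup\bigcup_{k\ne i}\eta_k\Big),
\]
conditioned to stay in the component $\Omega_i$ of $\Omega\cap D_i$ adjacent to its endpoints.

Let $m$ be the mass of loops in $D\setminus\Xi$ that meet some visit and leave $\Omega$. It is finite, because these loops must reach $\partial U'$, which is at positive distance from the visits. The loops that meet a visit other than $\eta_i$ contribute an amount independent of $\eta_i$. The remaining loops are exactly those counted in (S2) for $\Omega_i\subset D_i$.

Hence, under the probability measure $\mu=Z^{-1}e^{c_\kappa m}\nu$, each $\eta_i$ given the others is SLE$_\kappa$ in $\Omega_i$. Here $0<Z\le1$, since $c_\kappa\le0$. Thus $\mu$ is the law of (S3) in $\Omega$, and
\[
\nu=Ze^{-c_\kappa m}\mu\ge Z\mu .
\]
For small $\varepsilon$, all visits therefore meet $B(z,\varepsilon r)$ with $\nu$-probability at least $c(\Xi)\varepsilon^{A_j}$, where $c(\Xi)>0$. When they do, the zigzag occurs robustly. Averaging over $\Xi$ with Fatou's lemma proves the claim. \hfill$\square$

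For large $j$ we have $x_{4j-2}\sim4j^2/3$ and $A_j\sim2j^2/\kappa$. So for every $\kappa>3/2$ there is $j\ge2$ with
\begin{equation}\label{gap}
x_{4j-2}>A_j+1 .
\end{equation}
For $\kappa=1.734$ one can take $j=8$, since $x_{30}\approx74.92$ and $A_8\approx73.45$.

\emph{From a fixed to a random starting point}.~To prove singularity we shall zoom in at the start of the curve. That point depends on the whole landscape, so it must be decoupled from the nearby heights. For $x$ on the bottom side, let $F(x,s)$ be the event that $W$ meets $B(x,s)$ for \emph{some} choice of the heights inside $B(x,s)$. This event depends only on the heights outside that disk.

\textbf{Lemma 3.} \emph{On the triangular lattice, for each compact interval $I\subset(0,a)$ and all $s>0$,}
\[
\limsup_{\delta\to0}\int_I\Prob(F(x,s))\,dx\le Cs .
\]

\emph{Proof.} Write the left side as $s\varphi(s)$. Define $\psi(s)$ in the same way from the event that $W$ actually meets $B(x,s)$. Let $K,M$ be large and $s$ small.

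If $W$ meets $B(x,s)$, then either it starts within $3Ms$ of $x$, or it has the near miss $Y(x,Ms,1/M)$. In the second case $F(x,6Ms)$ holds, and this event is independent of $L(x,Ms,1/M)$. Lemma 1 with $\beta=3$ gives
\begin{equation}\label{rec1}
\psi(s)\le CM+CM^{-2}\varphi(6Ms).
\end{equation}

For a bound in the other direction, make the sites of $B(x,s)$ higher than all others, in a fixed order, and call the new watershed $W'$. Let $F'$ be the event that $W'$ meets $B(x,2s)$. By (W3), $F'$ contains $F(x,s)$ and is increasing in the heights of the half-annulus between radii $s$ and $2s$. Put $p=p_+(s)$. Let $G$ be the event that this half-annulus contains a $p$-high arch enclosing $B(x,s)\cap R$. The Harris inequality and RSW give
\[
\Prob(F'\cap G)\ge c\,\Prob(F(x,s)).
\]

On $G$, no $p$-low path between the sinks can pass under the arch. Up to level $p$, the flooding outside the arch is therefore the same in both landscapes, and no site under the arch is refused. So $W$ and $W'$ have the same $p$-low sites.

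On $F'\cap G$, follow $W'$ from $B(x,2s)$ until it leaves $B(x,Ks)$. If it passes a $p$-low site, then $W$ meets $B(x,Ks)$. Otherwise a $p$-high path joins radii $2s$ and $Ks$ in the original landscape. This has probability at most $Ce^{-cK}$ and is independent of $F(x,Ks)$, which also holds. Hence
\begin{equation}\label{rec2}
\varphi(s)\le CK\psi(Ks)+CKe^{-cK}\varphi(Ks).
\end{equation}

The constants in Eqs.~(\ref{rec1}) and (\ref{rec2}) do not depend on $K$ or $M$. Choosing first $K$ and then $M$ large, we obtain
\[
\varphi(s)\le C'+\tfrac14\varphi(Ks)+\tfrac14\varphi(6MKs)
\]
for all $s$ below some $s_0$. Trivially $\varphi(s)\le a/s$. Thus $S(t)=\sup_{s\ge t}\varphi(s)$ is finite and satisfies $S(t)\le\max\{a/s_0,\,C'+S(t)/2\}$. It is therefore bounded. \hfill$\square$

\emph{Singularity}.~We now prove Theorem 1. Let $\eta$ be SLE$_\kappa$ in $\mathbb H$ from $0$ to $\infty$. For $3/2<\kappa\le8/3$, use the pattern $Z_j(10i,1,\varepsilon)$ with $j$ as in Eq.~(\ref{gap}), and put $A=A_j$. For $\kappa>8/3$, use $Y(10,1,\varepsilon)$ and put $A=2$. The probability that $\eta$ enters $B(10,\varepsilon)$ is of order $\varepsilon^{8/\kappa-1}$ for $\kappa<8$ \cite{AK}, and equals one for $\kappa\ge8$. In both cases, then, $\eta$ robustly has the pattern with probability at least $c\varepsilon^A$. In both cases Lemma 1 allows an exponent $\beta>A+1$.

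Let $E_\varepsilon$ be the set of curves from $0$ whose piece up to the first exit from $B(0,r_\varepsilon)$ robustly has the pattern. Choose $r_\varepsilon$ so large that
\[
q_\varepsilon:=\Prob(\eta\in E_\varepsilon)\ge c\varepsilon^A .
\]
For a curve $\Gamma$, define the frequency
\[
\Phi_\varepsilon(\Gamma)=\liminf_{n\to\infty}\frac1n\#\{k\le n:2^k(\Gamma-\Gamma(0))\in E_\varepsilon\}.
\]
It is determined by any initial piece of $\Gamma$. Brownian scaling is ergodic, so $\Phi_\varepsilon(\eta)=q_\varepsilon$ almost surely. The property in Theorem 1 is that $\Phi_{1/n}=q_{1/n}$ for all large integers $n$.

Couple the lattice curves so that $W\to\gamma$ almost surely along the chosen subsequence. Fix a compact interval $I\subset(0,a)$ and a small $s=2^{-k}$. Consider the event
\[
H_k=\{\gamma(0)\in I,\ 2^k(\gamma-\gamma(0))\in E_\varepsilon\}.
\]
On $H_k$, for small $\delta$, the curve $W$ starts within $s$ of $\gamma(0)$ and has the pattern at scale $s$. Unless $N(s,\varepsilon)$ occurs, every real $x$ with $|x-\gamma(0)|<\varepsilon s$ then satisfies both $F(x,20s)$ and $L(z,s,\varepsilon)$, where $z=x+10is$ for zigzags and $z=x+10s$ for near misses.

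For fixed $x$ these two events are independent, since $B(z,6s)\subset B(x,20s)$. Integrate over $x$ in an interval slightly larger than $I$. Lemmas 1 and 3 give
\[
2\varepsilon s\,\Prob(H_k)\le Cs\varepsilon^\beta .
\]
By Fatou's lemma, the mean of $\Phi_\varepsilon(\gamma)\mathbf 1\{\gamma(0)\in I\}$ is at most $C\varepsilon^{\beta-1}$. Markov's inequality yields
\begin{equation}
\Prob\big(\Phi_\varepsilon(\gamma)=q_\varepsilon,\ \gamma(0)\in I\big)\le C\varepsilon^{\beta-1-A},
\end{equation}
which tends to zero with $\varepsilon$.

It remains to check that $\gamma(0)$ is almost surely not a corner. As $\ell\to0$, two events have probability tending to one. First, $W$ is $p_-(\ell)$-high, by (P1) and (W4). Second, a $p_-(\ell)$-low path cuts off the corner between distances $\ell^2$ and $\ell$, by RSW in disjoint quarter-annuli. On both events, $W$ cannot start within $\ell^2$ of the corner. This proves Theorem 1. \hfill$\square$

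\emph{Approach to a sink}.~To prove Theorem 2, let $J=\{0\}\times[1/8,7/8]$. We first show that, on either lattice,
\begin{equation}\label{sink}
\Prob\big(\operatorname{dist}(\gamma,J)\le\varepsilon\big)\ge c\varepsilon .
\end{equation}

Work at level $p_c$ in the infinite strip $\mathbb R\times[0,1]$, and require three paths:

(i) a high path from bottom to top within $a/16\le\re z\le3a/8$, which enters $\{\re z<a/4\}$ only where $1/8\le\im z\le7/8$;

(ii) a low path from $\{\re z\le3a/16\}$ to $\{\re z\ge2a\}$;

(iii) a low path from bottom to top within $a/2\le\re z\le a$.

The corridor for (i) can bend around the left end of the corridor for (ii), so that high and low paths use disjoint regions. By RSW and the Harris inequality, all three paths exist with probability at least $c$.

On this event, let $u$ be a leftmost site joined to $\{\re z\ge a\}$ by a low path. By (ii), $\re u\le3a/16$. Since $u$ lies to the right of (i), we also have $\re u\ge a/16$ and $1/8\le\im u\le7/8$. The low path from $u$ meets (iii), which meets (ii). So $u$ is joined by a low path to $\{\re z\ge2a\}$.

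By the pigeonhole principle, there is a deterministic $t>0$, a multiple of $\delta$, such that with probability at least $c\varepsilon$ all this holds and $\varepsilon/2\le\re u-t\le\varepsilon$. Consider the watershed of the translated rectangle $R+t$. No low path joins its sinks, since such a path would reach further left than $u$. By (W4), this watershed is high. Now follow the row of $u$ from the left sink to $u$, and continue along a low path to the right sink. By (W1) the watershed meets this path, and it can do so only before $u$. This proves Eq.~(\ref{sink}) on the lattice. The event is closed, so the bound passes to $\gamma$.

Next we bound the same probability for SLE$_\kappa$ with $\kappa<8/3$. Map $R$ conformally onto $\mathbb H$, sending the top left corner to $\infty$. The image of $J$ lies in the interior of a compact interval $J'$ strictly to the left of the image of the bottom side. Each process in Theorem 2 becomes a Loewner chain $\partial_tg_t=2/(g_t-\xi)$ with
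\[
d\xi=\sqrt\kappa\,dB+\frac{\rho\,dt}{\xi-g_t(v)},\qquad v>\xi(0).
\]
Here $\rho=(\kappa-6)/2$ for the dipolar process, $\rho=\kappa-6$ for the chordal process aimed at $v$, and $\rho=0$ for the one aimed at $\infty$ \cite{SchrammWilson}. In every case the drift is nonnegative.

Put $b=8/\kappa-1$. For $y\in J'$, consider
\[
M_t(y)=\left(\frac{g_t'(y)}{\xi(t)-g_t(y)}\right)^{b}.
\]
By It\^o's formula this is a local martingale when $\rho=0$ \cite{SZ}, and a nonnegative drift makes it a local supermartingale. Thus $Q_t=\int_{J'}M_t(y)\,dy$ is a nonnegative supermartingale, with $Q_0\le C$ uniformly in the endpoints.

The image of the $\varepsilon$-neighborhood of $J$ lies in an isosceles triangle with base $J'$ and height $C\varepsilon$. Suppose the curve first hits this triangle at time $\tau$, at the point $y_0+ih$, so that $0<h\le C\varepsilon$. The vertical segment below the tip separates the left side of the curve from infinity. For $y\in[y_0-2h,y_0-h]$, the disk $B(y,h/2)$ misses the curve, because the triangle is very flat.

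Start a planar Brownian motion at $\zeta=y+ih/4$. With probability at least $c$, it stays in $B(y_0,10h)$, passes over the tip without touching the segment, and first hits the real axis to the right of $y_0$. It must then have hit the curve, and the first hit is on the right side. So $[\xi(\tau),\infty)$ has harmonic measure at least $c$ from $g_\tau(\zeta)$. Together with Koebe's distortion theorem, this gives
\[
\xi(\tau)-g_\tau(y)\le C|g_\tau(\zeta)-g_\tau(y)|\le Ch\,g_\tau'(y).
\]
Hence $Q_\tau\ge ch^{1-b}\ge c\varepsilon^{1-b}$. By optional stopping, SLE$_\kappa$ comes within $\varepsilon$ of $J$ with probability at most $C\varepsilon^{8/\kappa-2}$. The bound is uniform, so it holds for mixtures too. For $\kappa<8/3$ it is $o(\varepsilon)$, contradicting Eq.~(\ref{sink}). This proves Theorem 2. \hfill$\square$

\emph{Conformal invariance}.~Theorem 3 exploits the dependence of the near-critical window on length scale, which is the mechanism behind the conjecture of Ref.~\cite{GPS}.

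Put $\ell=r_0^{3/4}$ and $p=p_+(\ell)$. The number of disjoint dyadic half-annuli between radii $r_0$ and $\ell$ is of order $\ln(1/r_0)$. Each contains a $p$-high arch with probability at least $c$, independently of the others. With probability tending to one as $r_0\to0$, some arch separates the sinks. Then $W$ is $p$-high, by (W4).

The watershed joins the negative and positive real axes. A site of $W$ at distance $t$ from the origin therefore starts a $p$-high path reaching distance $t$ from that site. Cover $\{|z|>\sqrt{r_0}/2\}$ by disks of radius $\ell$. By (P1), such a site exists in this region with probability at most
\[
C\sum_{n\ge c\,r_0^{-1/4}}n\,e^{-cn},
\]
which tends to zero. For small $r_0$, every limit curve thus lies in $\{|z|\le\sqrt{r_0}/2\}$ with probability greater than $1/2$. The map $z\mapsto-r_0/z$ sends this region to the disjoint region $\{|z|\ge2\sqrt{r_0}\}$, so it cannot preserve the law. \hfill$\square$

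\emph{Discussion}.~The watershed is not SLE$_{1.734}$, and its law is not conformally invariant. This does not conflict with the measured fractal dimension. It does remove the basis for the central charge $c\approx-7/2$ proposed in Ref.~\cite{Daryaei}. The zigzags that expose the difference have exponents above $70$, so a simulation could hardly detect them.

The zigzag obstruction does not come from the boundary. With periodic conditions in the vertical direction, $W$ is a loop, while (W1), (W2), and the zigzag case of Lemma 1 are unchanged. Comparing Lemmas 1 and 2 at a fixed interior point shows that, for $3/2<\kappa\le8/3$, no arc of the limiting loop has the law of chordal SLE$_\kappa$ in a fixed Jordan domain, even with random endpoints. The same holds for dipolar SLE$_\kappa$, because $\mathcal G$ can be chosen so that the zigzag is completed in a region where the dipolar and chordal laws are comparable.

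Three questions remain open. First, Theorem 1 would extend to the square lattice given (P2), which is not known there for site percolation. Theorems 2 and 3 need no such input. Second, the values $\kappa\le3/2$ are excluded for the whole curve but not for its initial pieces. They would require $d_f\le19/16$, well below the measured value. Third, Theorem 3 concerns a domain with sinks and does not settle the conjecture of Ref.~\cite{GPS} for the tree in the whole plane.

\end{document}
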